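\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\DeclareMathOperator{\sgrad}{sgrad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{Corollary}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title[Non-degeneracy and the complex bifurcation diagram]{Singularities of analytic integrable systems: non-degeneracy from the complex bifurcation diagram, with an application to the Manakov top}
\author{Claude}
\date{Autonomous unpublished manuscript}

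\begin{abstract}
Let $P$ be a singular point of an analytic integrable Hamiltonian system. We prove that $P$ is non-degenerate if and only if the local complex bifurcation diagram has normal crossings and generic complex singular points near $P$ are non-degenerate. The criterion covers all ranks and all Williamson types, focus-focus included, and involves no condition on the Hessians at $P$. It follows from a splitting theorem which also applies to degenerate points: under the same genericity assumption, a product decomposition of the diagram comes from a product decomposition of the momentum map.

We also prove that complex degenerate points never form a non-empty set of codimension four or more, and that this bound is sharp. The criterion is illustrated on the Manakov top.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and the criterion}\label{SecInt}

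Our subject is the recognition of non-degenerate singular points of integrable systems. We begin by fixing terminology.

An \emph{integrable Hamiltonian system (IHS)} consists of a symplectic $2n$-manifold $(M,\omega)$ and Poisson-commuting functions $h_1,\dots,h_n$ whose differentials are independent on a dense set. We write $\F=(h_1,\dots,h_n)$ for the \emph{momentum map} and $\sgrad h$ for the Hamiltonian field of $h$. A point $x$ is \emph{singular of corank $k\ge1$} if $\D\F(x)$ has rank $n-k$. The set of singular values of $\F$ is the \emph{bifurcation diagram}. At a singular point $x$ put
\[
K_x=\ker \D\F(x),\quad L_x=\operatorname{span}\{\sgrad h_i(x)\},\quad
N_x=\{\xi:\ \D(\xi\cdot\F)(x)=0\}.
\]
Then $L_x\subset K_x$, these two spaces are $\omega$-orthogonal complements of each other, and $\dim N_x=k$. For $\xi\in N_x$, the linear part $A_\xi$ of $\sgrad(\xi\cdot\F)$ at $x$ vanishes on $L_x$ and takes values in $K_x$. So the operators $A_\xi$ act on the symplectic $2k$-dimensional space $K_x/L_x$, and they commute.

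\begin{definition}[\cite{Eli}, {\cite[Definition~1.23]{BF}}]
The point $x$ is \emph{non-degenerate} if the $A_\xi$ form a Cartan subalgebra of $sp(K_x/L_x)$. Equivalently, they form a $k$-dimensional space of operators on $K_x/L_x$, one of which has $2k$ distinct eigenvalues.
\end{definition}

For $k=1$ this says that $A_\xi$ has a non-zero eigenvalue for $\xi\ne0$, or that the Hessian of $\xi\cdot\F$ has rank $2$ on $K_x$. The definition is invariant under changes of coordinates in the target of $\F$.

By an \emph{analytic} IHS we mean a real-analytic or a holomorphic one. Near a given singular point $P$ we always replace a real system by its complexification, which does not affect the non-degeneracy of $P$. We denote by $Z$ the set of complex singular points in a sufficiently small complex neighborhood of $P$, and call $\F(Z)$ the \emph{complex bifurcation diagram} at $P$. Dimensions are complex.

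\smallskip
{\it Structure of the paper.}
This section states the criterion (Theorem~\ref{T1}), the splitting theorem behind it (Theorem~\ref{T2}), and a purity theorem for degenerate points (Theorem~\ref{T3}). It also contains examples showing that the hypotheses are needed, and a complement for $C^\infty$ systems. The proofs are in \S\ref{SecProof}. In \S\ref{SecManakov} we apply the criterion to the Manakov top, and \S\ref{SecProofManakov} contains the corresponding computation.

\smallskip
{\it Relations with other results.}
Our starting point is Tonkonog's criterion \cite[Theorem~1.2]{Ton}. It says that a zero-rank point $P$ is non-degenerate under three assumptions: the Hessians $\D^2h_i(P)$ have no common kernel; the image of the nearby rank-one points contains $n$ curves with independent tangents at $\F(P)$; and the set of rank-one points is mildly regular. Other ranks are treated in \cite{Ton} by reduction. Points with a focus-focus component never satisfy the second assumption.

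Later criteria use additional structure. Bolsinov and Izosimov \cite{BI} characterize non-degenerate points of bi-Hamiltonian systems through linearizations of the Poisson pencil. Izosimov \cite{Iz1,Iz2} proves non-degeneracy for polynomial matrix systems with a nodal spectral curve. Kudryavtseva and Oshemkov \cite[Theorem~1.12]{KO} characterize non-degeneracy of certain compact fibers, already containing one non-degenerate orbit of minimal rank, by transversality of critical submanifolds. Our theorems assume only analyticity of the system.

Some of our tools come from singularity theory. Lifting vector fields from a discriminant by means of a Cohen--Macaulay module is classical for isolated complete intersection singularities \cite[Chapter~6]{Loo}. That theory does not apply to momentum maps, whose critical sets are too large, and Lemma~\ref{LemCM} takes its place. Sevenheck and van Straten \cite{SvS} used a related sequence on a single Lagrangian complete intersection. They showed that its tangent module is free if it is regular in codimension one, and deduced smoothness in the known cases of the Zariski--Lipman conjecture. Theorem~\ref{T3} is in the same spirit, with non-degeneracy in place of smoothness.

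\smallskip
The model for the criterion is the following normal form.

\begin{Th}[{\cite{Vey,Ito}; in this form \cite[Theorem~3]{Iz1}}]\label{ThNF}
Let $P$ be a non-degenerate point of corank $k$ of a holomorphic IHS. There are Darboux coordinates centered at $P$ and holomorphic coordinates $t_1,\dots,t_n$ centered at $\F(P)$ in which
\[
\F=(p_1q_1,\dots,p_kq_k,p_{k+1},\dots,p_n).
\]
\end{Th}

Thus all singular points near such a $P$ are non-degenerate. The set $Z$ is the union of the symplectic submanifolds $\{p_j=q_j=0\}$, $j\le k$. Points of corank one are dense in $Z$, and points of higher corank have codimension at least $4$ in $M$. The complex diagram is $\{t_1\cdots t_k=0\}$. For a real system, each elliptic or hyperbolic component gives a real branch of this diagram, and each focus-focus component gives a pair of conjugate branches.

The diagram alone does not detect non-degeneracy, as the example $h_i=p_i^4+q_i^4$ from \cite{Ton} shows. In that example, however, every singular point is degenerate. Our main result says that once degeneracy at generic singular points is excluded, the complex diagram decides everything.

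\begin{Th}\label{T1}
Let $P$ be a singular point, of any corank, of an analytic IHS. Then $P$ is non-degenerate if and only if the following two conditions hold.

\noindent(a) Non-degenerate points are dense in $Z$.

\noindent(b) There are holomorphic coordinates $t_1,\dots,t_n$ centered at $\F(P)$ such that $\F(Z)\subset\{t_1\cdots t_n=0\}$.
\end{Th}

Nothing is assumed about the Hessians at $P$, the number of branches of the diagram, or the smoothness of $Z$. The map $\F$ need not be proper or have equidimensional fibers.

\begin{remark}[on checking condition (a)]
It suffices to find one non-degenerate point of corank one on each irreducible component of $Z$. Indeed, on the set of corank-one points the lines $N_x$ vary holomorphically, and non-degeneracy is the condition $\tr A_\xi^2\neq0$. For an algebraic system, one point on each component of the global critical variety verifies (a) at all singular points simultaneously.
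\end{remark}

\begin{remark}[real points are not enough]\label{RemReal}
Let $I_j=p_j^2+q_j^2$, $s=I_1+I_2$ and $\F=(sI_1,sI_2)$. The map $(I_1,I_2)\mapsto(sI_1,sI_2)$ has Jacobian $2s^2$. Hence (b) holds and every real singular point other than the origin is non-degenerate. The origin is degenerate, because both Hessians vanish there. So (a) must include complex points.

Next let $h_1=q_1p_2-q_2p_1$ and $h_2=\frac12(p_1^2+p_2^2)-\frac14(q_1^2+q_2^2)^2$. Singular points other than the origin satisfy $(p_1,p_2)=\lambda(-q_2,q_1)$ with $\lambda^2=-q_1^2-q_2^2$, so none of them is real. Thus $\D^2h_1(0)$ is non-degenerate and the real diagram is a single point, exactly as at a focus-focus point. Yet the origin is degenerate, since $\sgrad h_2$ has nilpotent linear part. The complex diagram $\{(-\lambda^3,-\frac34\lambda^4)\}$ reveals this.
\end{remark}

Theorem~\ref{T1} is deduced from a statement about arbitrary, possibly degenerate, singular points.

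\begin{Th}\label{T2}
Let $P$ be a point of corank $k$ of an analytic IHS, satisfying condition~(a). Choose holomorphic coordinates centered at $\F(P)$ and a decomposition $\C^n=\C^{n_1}\times\dots\times\C^{n_m}$, and write $\F=(\F_1,\dots,\F_m)$ accordingly. Suppose that $\F(Z)$ lies in the union of the cylinders over some hypersurface germs $\Delta_j\subset\C^{n_j}$.

Then there are holomorphic coordinates $(z_1,\dots,z_m,y)$ centered at $P$, with $z_j\in\C^{\nu_j}$ and $\nu_1+\dots+\nu_m=n+k$, such that each $\F_j$ depends on $z_j$ only.
\end{Th}

These coordinates need not be Darboux. For non-degenerate fibers, a topological decomposition into almost direct products is due to Zung \cite{Zung}. Theorem~\ref{T2} is local and analytic, and its factors may be degenerate.

\begin{remark}
The proof of Theorem~\ref{T2} also works if, near a dense set of points of $Z$, the map $\F$ is equivalent under changes of coordinates in source and target to $(g(x_1,x_2),u_2,\dots,u_n)$, where $g$ is weighted homogeneous with an isolated critical point. (The lifting in Step~1 uses only that $g$ lies in its Jacobian ideal.) For such systems, condition~(b) still gives
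$\F=(g_1(z_1),\dots,g_k(z_k),u_{k+1},\dots,u_n)$ with $z_j\in\C^2$.
So in this class, every degenerate point satisfying (b) is a direct product like the example $h_i=p_i^4+q_i^4$.
\end{remark}

Our third theorem does not mention the diagram at all.

\begin{Th}\label{T3}
Let $P$ be a singular point of an analytic IHS. Suppose that all degenerate points of $Z$ lie in an analytic subset of codimension at least $4$ in $M$. Then $P$ is non-degenerate.
\end{Th}

For example, a zero-rank point in two degrees of freedom is non-degenerate as soon as all the other complex singular points near it are. Over $\R$ this fails, by Remark~\ref{RemReal}. In more degrees of freedom, Theorem~\ref{T3} shows that it is often enough to inspect the diagram along its strata of codimension two.

\begin{Corollary}\label{Cor}
Let $P$ satisfy condition~(a), and let $Z\cap\F^{-1}(\F(P))$ have dimension at most $n-1$. Suppose that $\F(Z)$ lies in a hypersurface which has normal crossings outside an analytic set $S$ of codimension at least $3$ in $\C^n$. Then $P$ is non-degenerate.
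\end{Corollary}

{\it Proof modulo Theorems \ref{T1} and \ref{T3}.}
Theorem~\ref{T1} applies at each point of $Z\setminus\F^{-1}(S)$. So the degenerate points lie in $Z\cap\F^{-1}(S)$. The dimension of this set at $P$ is at most $(n-1)+(n-3)=2n-4$, and Theorem~\ref{T3} applies.~$\blacksquare$

\begin{remark}[sharpness]
Consider the St\"ackel system on $\C^6\cap\{q_i\ne q_j\}$ whose integrals are the coefficients of the polynomial $T(x)=h_1+h_2x+h_3x^2$ defined by $T(q_i)=p_i^2$, $i=1,2,3$. Differentiation gives
\[
\D h_1+q_i\,\D h_2+q_i^2\,\D h_3=2p_i\,\D p_i-T'(q_i)\,\D q_i .
\]
So a point is singular exactly when $T=c(x-q_i)^2$ for some $i$ and $c$. If $c\ne0$, the corank is one, and the Hessian on $K_x$ is proportional to $\D p_i^2-c\,\D q_i^2$. Such points are non-degenerate, and they are dense in $Z$. The remaining singular points form the set $\{p=0\}$. There the rank is zero and all $A_\xi$ are nilpotent.

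Hence $4$ cannot be replaced by $3$ in Theorem~\ref{T3}, even if all corank-one points are non-degenerate. The diagram is the cone $h_2^2=4h_1h_3$, which is smooth outside the origin. So the assumption on the fiber in Corollary~\ref{Cor} cannot be dropped, and (a) does not imply (b).
\end{remark}

The theorems above require analyticity. For $C^\infty$ systems we keep the Hessian assumption of \cite{Ton} and remove its regularity assumption.

\begin{Proposition}\label{PropSmooth}
Let $P$ be a zero-rank point of a $C^\infty$ or holomorphic IHS with $\bigcap_i\ker\D^2h_i(P)=\{0\}$. Let $\gamma_1,\dots,\gamma_n$ be embedded curves through $\F(P)$, complex in the holomorphic case, with independent tangents at $\F(P)$. Suppose that for every $i$ and every neighborhood $U$ of $P$, the image of the rank-one points of $U$ contains a subset of $\gamma_i$ of positive measure. Then $P$ is non-degenerate.
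\end{Proposition}

\section{Proofs of Theorems \ref{T1}, \ref{T2}, \ref{T3} and Proposition \ref{PropSmooth}}\label{SecProof}

Let $P$ have corank $k$. Denote by $(\OO,\mm)$ the local ring of holomorphic germs at $P$, by $\Theta$ the module of germs of vector fields, and by $\mu(\cdot)$ the minimal number of generators of a module. For a holomorphic germ $G:(M,P)\to\C^r$ put $J(G)=\D G(\Theta)\subset\OO^r$. The main object is
\[
Q=\OO^n/J(\F).
\]
Its support is $Z$, and $\mu(Q)=k$. We use the same letters for the corresponding coherent sheaves near $P$. Let $Z^\circ\subset Z$ be the open subset of non-degenerate points of corank one.

We need four lemmas, whose proofs are postponed to the end of the section. Lemma~\ref{LemVar} is a standard elimination of variables, cf.~\cite{Eph}. Lemma~\ref{LemLin} adapts the last two steps of the proof in \cite{Ton}. The proof of Lemma~\ref{LemSmooth} uses Zariski's argument on derivations, cf.~\cite{Lip}.

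\begin{Lemma}\label{LemCM}
If $Z$ has codimension at least $2$ at $P$, then $Q$ is Cohen--Macaulay of dimension $2n-2$, and $\mu(J(\F))=n+k$. In particular, $Z$ has pure codimension $2$, and every non-zero submodule of $Q$ has support of dimension $2n-2$.
\end{Lemma}

\begin{Lemma}\label{LemVar}
Let $G:(M,P)\to\C^r$ be a holomorphic germ and $\nu=\mu(J(G))$. There is a submersion $z:(M,P)\to(\C^\nu,0)$ such that $G$ is a function of $z$. Moreover, $\D G(v)\mapsto \D z(v)(P)$ defines an isomorphism $J(G)/\mm J(G)\to\C^\nu$.
\end{Lemma}

\begin{Lemma}\label{LemLin}
Let $\xi_1,\dots,\xi_k\in N_P$ and $H_l=\D^2(\xi_l\cdot\F)(P)$. Suppose there are planes $V_1,\dots,V_k\subset K_P$ such that, for each non-zero $v\in V_j$, the linear form $H_l(v,\cdot)$ on $K_P$ is zero for $l\ne j$ and non-zero for $l=j$. Then $P$ is non-degenerate.
\end{Lemma}

\begin{Lemma}\label{LemSmooth}
Let $Y\subset(M,P)$ be an irreducible analytic germ, and let $B\subset Y$ be analytic of codimension at least $2$ in $Y$. If $Y\setminus B$ is a symplectic submanifold, then $Y$ is smooth and symplectic at $P$.
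\end{Lemma}

{\it Proof of Theorem~\ref{T2}.}
By (a) and Theorem~\ref{ThNF}, the set $Z^\circ$ is dense in $Z$. So $Z$ has codimension $2$ and Lemma~\ref{LemCM} applies.

{\it Step 1. The module $J(\F)$ splits along $Z^\circ$.}
Let $x\in Z^\circ$. Theorem~\ref{ThNF} gives coordinates at $x$, and coordinates $s_1,\dots,s_n$ at $\F(x)$, in which $\F=(p_1q_1,p_2,\dots,p_n)$. The germ of $Z$ at $x$ is mapped onto the germ $\Sigma=\{s_1=0\}$. In these coordinates $J(\F)_x=(p_1,q_1)\oplus\OO_x^{n-1}$. Hence $J(\F)_x$ contains $\eta\circ\F$ for every holomorphic vector field $\eta$ tangent to $\Sigma$.

The germ $\Sigma$ is irreducible, so it lies in the cylinder over some $\Delta_j$. It has the same dimension as that cylinder. Therefore it is a local irreducible component of the cylinder, and so is a cylinder itself. Thus the constant fields along the factors $\C^{n_l}$, $l\ne j$, are tangent to $\Sigma$. It follows that $J(\F)_x$ contains all the summands $\OO_x^{n_l}$ with $l\neq j$. Consequently it is the direct sum of its projections to the $m$ summands:
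\[
J(\F)_x=J(\F_1)_x\oplus\dots\oplus J(\F_m)_x .
\]

{\it Step 2. The module $J(\F)$ splits at $P$.}
The inclusion $J(\F)\subset\bigoplus_jJ(\F_j)$ always holds, and the quotient is a coherent subsheaf of $Q$. By Step~1 its support misses $Z^\circ$, so it has dimension less than $2n-2$. By Lemma~\ref{LemCM} the quotient vanishes at $P$:
\begin{equation}\label{EqSplit}
J(\F)=J(\F_1)\oplus\dots\oplus J(\F_m).
\end{equation}
Put $\nu_j=\mu(J(\F_j))$. The same lemma gives $\sum_j\nu_j=n+k$.

{\it Step 3. Coordinates.}
By Lemma~\ref{LemVar}, each $\F_j$ is a function of a submersion $z_j:(M,P)\to(\C^{\nu_j},0)$. By \eqref{EqSplit}, the composition
\[
\Theta\xrightarrow{\ \D\F\ }\bigoplus_jJ(\F_j)\longrightarrow\bigoplus_jJ(\F_j)/\mm J(\F_j)\cong\C^{n+k}
\]
is onto. It sends $v$ to $(\D z_1(v)(P),\dots,\D z_m(v)(P))$. Hence $(z_1,\dots,z_m)$ is a submersion, and it can be completed to a coordinate system.~$\blacksquare$

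\smallskip
{\it Proof of Theorem~\ref{T1}.}
Necessity follows from Theorem~\ref{ThNF}. Assume (a) and (b), and replace $h_j$ by $t_j\circ\F$. These are again commuting holomorphic functions.

{\it Step 1. Separation into functions of two variables.}
Theorem~\ref{T2} with $n_j=1$ and $\Delta_j=\{0\}$ gives $h_j=g_j(z_j)$, where $z_j\in\C^{\nu_j}$, $\nu_j=\mu(J(h_j))\geq1$, and $\sum_j\nu_j=n+k$. The functions $h_j$ depend on disjoint sets of variables. So exactly $k$ of them are critical at $P$, say $h_1,\dots,h_k$.

For $j>k$ we have $J(h_j)=\OO$ and $\nu_j=1$. For $j\le k$ the submanifold $\{z_j=0\}$ lies in $Z$, which has codimension $2$, so $\nu_j\ge2$. Comparing with the sum, we get $\nu_j=2$ for all $j\le k$.

{\it Step 2. The functions $g_1,\dots,g_k$ are Morse.}
For $j\le k$ the submanifold $\{z_j=0\}$ is now a component of $Z$, so it contains a point $x\in Z^\circ$. Since $\D h_j(x)=0$ and $x$ is non-degenerate of corank one, $\D^2h_j(x)$ has rank $2$ on $K_x$. But this Hessian is the pull-back of $\D^2g_j(0)$. So $\D^2g_j(0)$ is non-degenerate.

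{\it Step 3. Conclusion.}
Let $V_j\subset K_P$ be the plane spanned by the coordinate vectors of $z_j$. The form $\D^2h_j(P)$ is non-degenerate on $V_j$, and $V_j$ lies in the kernel of $\D^2h_l(P)$ for $l\ne j$, $l\le k$. Lemma~\ref{LemLin} completes the proof.~$\blacksquare$

\smallskip
{\it Proof of Theorem~\ref{T3}.}
{\it Step 1. The components of $Z$ are smooth.}
Let $D$ be the given analytic set. Let $B\subset Z$ be the union of $D\cap Z$ and the set of points of corank at least $2$. Theorem~\ref{ThNF}, applied at points of $Z\setminus D$, shows that $B$ has codimension at least $4$ and $Z$ has codimension at least $2$ in $M$. By Lemma~\ref{LemCM}, $Z$ has pure codimension $2$.

We have $Z\setminus B\subset Z^\circ$. So at each point of $Z\setminus B$ the set $Z$ is a symplectic submanifold, and $Q$ is locally isomorphic to its structure sheaf. By Lemma~\ref{LemSmooth}, every irreducible component $Z_j$ of $(Z,P)$ is smooth and symplectic. Write its ideal as $I_j=(a_j,b_j)$.

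{\it Step 2. Proof that $Q\cong\bigoplus_{j=1}^k\OO/I_j$.}
Let $Q_j$ be the quotient of $Q/I_jQ$ by its largest submodule supported in $B$. The natural map $Q\to\bigoplus_jQ_j$ is an isomorphism outside $B$. By Lemma~\ref{LemCM} it is injective. Suppose its cokernel $C$ is non-zero. Then $\dim C\le 2n-4$, while $\depth Q=2n-2$. Ischebeck's lemma \cite[Theorem~17.1]{Mat} says that $\Ext^i(C,Q)=0$ for $i<\depth Q-\dim C$. Hence the sequence
\[
0\to Q\to\bigoplus_jQ_j\to C\to0
\]
splits. This is impossible, because $\bigoplus_jQ_j$ has no non-zero submodule supported in $B$. So $Q=\bigoplus_jQ_j$.

As a direct summand of $Q$, each $Q_j$ has depth $2n-2$. It is therefore free over the regular local ring $\OO/I_j$, and its rank is one. The number of summands is $\mu(Q)=k$.

{\it Step 3. The Hessians at $P$.}
The surjection $\OO^n\to Q\cong\bigoplus_j\OO/I_j$ is given by a $k\times n$ matrix over $\OO$ of rank $k$ at $P$. Add rows to obtain an invertible $n\times n$ matrix $\Xi$. Then
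\[
\Xi\,J(\F)=I_1\oplus\dots\oplus I_k\oplus\OO^{n-k}.
\]
In particular, the first $k$ rows $\xi_1,\dots,\xi_k$ of $\Xi(P)$ lie in $N_P$. Let $e_j$ be the standard basis of $\OO^n$. For $j\le k$ choose $v_j,w_j\in\Theta$ with
\begin{equation}\label{EqFrame}
\Xi\,\D\F(v_j)=a_je_j,\qquad \Xi\,\D\F(w_j)=b_je_j .
\end{equation}
The right-hand sides vanish at $P$, so $v_j(P),w_j(P)\in K_P$. Now differentiate \eqref{EqFrame} at $P$. The derivative of $\Xi$ does not contribute, since $\D\F(v_j)$ and $\D\F(w_j)$ vanish at $P$. With $H_l=\D^2(\xi_l\cdot\F)(P)$, $l\le k$, we obtain
\begin{equation}\label{EqHess}
H_l(v_j(P),\cdot)=\delta_{lj}\,\D a_j(P),\qquad H_l(w_j(P),\cdot)=\delta_{lj}\,\D b_j(P).
\end{equation}

{\it Step 4. Conclusion.}
The flows of the fields $\sgrad h_i$ preserve $Z$. So these fields are tangent to $Z_j$ outside $B$, and by continuity $L_P\subset T_PZ_j$. Hence $K_P$ contains the $\omega$-orthogonal complement of $T_PZ_j$. This plane is transversal to $Z_j$, because $Z_j$ is symplectic. Therefore $\D a_j(P)$ and $\D b_j(P)$ are independent on $K_P$. By \eqref{EqHess}, the spaces $V_j=\operatorname{span}\{v_j(P),w_j(P)\}$ are planes satisfying the hypothesis of Lemma~\ref{LemLin}.~$\blacksquare$

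\smallskip
{\it Proof of Proposition~\ref{PropSmooth}.}
Choose coordinates in the target so that $\F(P)=0$ and $\gamma_i$ is the $i$-th axis. Let $A_i$ be the linear part of $\sgrad h_i$ at $P$, and fix $i$. Suppose $x$ is a rank-one point with $\F(x)\in\gamma_i$ and $\D h_j(x)\ne0$ for some $j\ne i$. Then $x$ is a critical point of $h_i$ on the smooth hypersurface $\{h_j=0,\ \D h_j\ne0\}$. By Sard's theorem, the images of all such points have measure zero in $\gamma_i$.

Hence there are rank-one points $x_r\to P$ with $\D h_j(x_r)=0$ for all $j\ne i$. In a chart, any limit point of the vectors $(x_r-P)/|x_r-P|$ lies in $T_i=\bigcap_{j\ne i}\ker A_j$. So $T_i\neq\{0\}$. The operator $A_i$ preserves $T_i$ and is injective on it, so it has a complex eigenvalue $\lambda_i\ne0$ there. It follows that the $A_i$ are independent and that $\sum_ic_iA_i$ has the eigenvalues $c_i\lambda_i$. Being Hamiltonian, it also has the eigenvalues $-c_i\lambda_i$. For generic $c_i$ these $2n$ numbers are distinct.~$\blacksquare$

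\smallskip
{\it Proof of Lemma~\ref{LemCM}.}
Put $X(c_1,\dots,c_n)=\sum_ic_i\sgrad h_i$. Since the $h_i$ commute,
\[
0\longrightarrow\OO^n\xrightarrow{\ X\ }\Theta\xrightarrow{\ \D\F\ }\OO^n
\]
is a complex of free modules of ranks $n,2n,n$. Both maps have generic rank $n$. For each of them the ideal of $n\times n$ minors defines $Z$, and so has grade at least $2$. By the Buchsbaum--Eisenbud criterion \cite{BE}, a finite free complex is exact if the ranks of consecutive maps add up to the rank of the module between them and the ideal of maximal non-vanishing minors of the $i$-th map has grade at least $i$. So our complex is a resolution of $Q$.

The Auslander--Buchsbaum formula now gives $\depth Q\ge2n-2\ge\dim Q$. Thus $Q$ is Cohen--Macaulay of dimension $2n-2$, and all its associated primes have this dimension. Finally, $J(\F)\cong\Theta/X(\OO^n)$, and $X$ has rank $n-k$ at $P$. So $\mu(J(\F))=2n-(n-k)$.~$\blacksquare$

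\smallskip
{\it Proof of Lemma~\ref{LemVar}.}
Suppose $G$ depends only on the coordinates $z_1,\dots,z_d$. Initially $d=2n$. The derivatives $\partial_1G,\dots,\partial_dG$ generate $J(G)$. If $d>\nu$, Nakayama's lemma gives, after renumbering, a relation $\partial_dG=\sum_{i<d}c_i\,\partial_iG$. Setting the remaining coordinates to zero, we may assume $c_i=c_i(z_1,\dots,z_d)$. After rectifying the field $\partial_d-\sum_{i<d}c_i\partial_i$, the germ $G$ depends on only $d-1$ coordinates.

We repeat this until $d=\nu$. Then the classes of the $\partial_iG$ form a basis of $J(G)/\mm J(G)$, and in this basis the class of $\D G(v)$ has coordinates $\D z(v)(P)$.~$\blacksquare$

\smallskip
{\it Proof of Lemma~\ref{LemLin}.}
Let $A_l$ be the operator induced by $A_{\xi_l}$ on $V=K_P/L_P$. It kills the class of $v\in K_P$ exactly when $H_l(v,\cdot)$ vanishes on $K_P$. So each $V_j$ embeds in $V$, the operator $A_j$ is injective on $V_j$, and $A_lV_j=0$ for $l\ne j$. Applying $A_j$ to a relation among vectors of $V_1,\dots,V_k$ shows that their sum is direct. Hence $V=\bigoplus_jV_j$ and $V_j=\bigcap_{l\ne j}\ker A_l$.

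By commutativity $A_j$ preserves $V_j$. It is invertible and traceless there, so its eigenvalues on $V_j$ are $\pm\lambda_j\neq0$. Thus the $A_j$ are independent, and a generic combination of them has simple spectrum.~$\blacksquare$

\smallskip
{\it Proof of Lemma~\ref{LemSmooth}.}
Let $d=\dim Y$ and let $\rho:(\tilde Y,\tilde P)\to(Y,P)$ be the normalization. It is an isomorphism over $Y\setminus B$, and $\rho^{-1}(B)$ has codimension at least $2$. Trivialize $TM$ by local coordinates $z_1,\dots,z_{2n}$ centered at $P$. For $y\in Y\setminus B$ let $\pi(y)$ be the $\omega$-orthogonal projection of $T_yM$ onto $T_yY$. The entries of this matrix are holomorphic, so they extend to $\tilde Y$ by normality. By continuity, $\pi(\tilde P)$ is an $\omega$-self-adjoint idempotent of trace $d$. Its image $E$ is therefore a symplectic subspace of dimension $d$.

After a linear change of coordinates, $E$ is spanned by $\partial_1,\dots,\partial_d$. Near $\tilde P$ the image of $\pi$ then has a frame
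\[
\delta_a=\partial_a+\sum_{b>d}c_{ab}\,\partial_b,\qquad a=1,\dots,d,
\]
with $c_{ab}$ holomorphic on $\tilde Y$. On $Y\setminus B$ the functions $z_1,\dots,z_d$ are thus local coordinates, and the $\delta_a$ are their coordinate fields. So the $\delta_a$ commute. By normality again, they act as derivations of the local ring $R$ of $\tilde Y$ at $\tilde P$. The formula
\[
g\longmapsto\sum_{\alpha}\frac{(\delta^\alpha g)(\tilde P)}{\alpha!}\,u^\alpha
\]
defines a local homomorphism $R\to\C[[u_1,\dots,u_d]]$ sending $z_a$ to $u_a$. Its extension to the completion $\hat R$ is onto. Since $\hat R$ is a domain of dimension $d$, this extension is an isomorphism. Hence $\tilde Y$ is smooth with coordinates $z_1,\dots,z_d$, and $\rho$ is an immersion. So $Y$ is smooth and $T_PY=E$.~$\blacksquare$

\section{Application to the Manakov top}\label{SecManakov}

\subsection{The system}
We take the Manakov top \cite{Man} in the form used in \cite{Osh,Ton}. The space $so(4)^*$ has coordinates $m_i,p_i$, $i=1,2,3$, with brackets
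\[
\{m_i,m_j\}=\{p_i,p_j\}=\epsilon_{ijk}m_k,\qquad\{m_i,p_j\}=\epsilon_{ijk}p_k
\]
and Casimirs $f_1=\sum(m_i^2+p_i^2)$, $f_2=\sum m_ip_i$. The phase space is $M=\{f_1=d_1,\ f_2=d_2\}$. We consider the generic case $0<2|d_2|<d_1$.

In what follows $\{i,j,k\}=\{1,2,3\}$. Fix $0<b_1<b_2<b_3$, and put $c_i=b_j+b_k$ and $\sigma=b_1+b_2+b_3$. The integrals are
\[
h_1=\sum_ib_i(m_i^2-p_i^2),\qquad h_2=\sum_ic_jc_k\,p_i^2 .
\]
There are twelve zero-rank points. At each of them only one pair $(m_i,p_i)=(u,v)$ is non-zero, with $u^2+v^2=d_1$ and $uv=d_2$.

\subsection{Its non-degenerate singularities}
Let $\Delta\subset\C^2$ be the bifurcation diagram of the whole complexified system. For $t\in\C^2$ define
\begin{gather*}
\Pi(z)=z(z+c_1)(z+c_2)(z+c_3),\qquad q_t(z)=d_1z(z+\sigma)-t_1z+t_2,\\
R_t(z)=q_t(z)^2-4d_2^2\,\Pi(z).
\end{gather*}

\begin{Proposition}\label{PropManakov}
(a) The curve $\Delta$ consists of those $t$ for which $R_t$ has a multiple root. It has normal crossings at $t$ if and only if $R_t$ has no root of multiplicity at least $3$.

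\noindent(b) All complex singular points over $t\in\Delta$ are non-degenerate if and only if $\Delta$ has normal crossings at $t$.

\noindent(c) The zero-rank point $P$ with $(m_i,p_i)=(u,v)$ is non-degenerate if and only if $\Delta$ has normal crossings at $\F(P)$. This happens exactly when
\[
g(z)=u^2z(z+c_i)-v^2(z+c_j)(z+c_k)
\]
has distinct roots. The point is focus-focus exactly when these roots are not real.
\end{Proposition}

Which points of this system are non-degenerate is already known, see \cite{BCRT,BI}, and the proposition is meant to illustrate the method. Compared with the test by the diagram in \cite[Proposition~3.1]{Ton}, it includes focus-focus and rank-one points, and it does not require varying the parameters.

\section{Proof of Proposition \ref{PropManakov}}\label{SecProofManakov}

{\it Step 1. A generating function.}
We use the classical pencil of quadrics of the top. For $\Pi(z)\ne0$ choose local branches $r_0=\sqrt z$, $r_i=\sqrt{z+c_i}$, and put
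\[
w=r_0r_1r_2r_3,\qquad S_i(z)=r_0r_i\,m_i+r_jr_k\,p_i .
\]
With primes denoting $\partial/\partial z$, direct expansion gives
\begin{gather*}
\varphi(z):=\sum_iS_i^2=z(z+\sigma)f_1-zh_1+h_2+2wf_2,\\
\{S_1,S_2\}=r_1r_2(r_0^2+r_3^2)\,m_3+r_0r_3(r_1^2+r_2^2)\,p_3=2wS_3',
\end{gather*}
and cyclically. At a point of $M$ over $t$ we have $\varphi=q_t+2d_2w$. Also $R_t=(q_t+2d_2w)(q_t-2d_2w)$. A multiple root of $R_t$ is never a root of $\Pi$, since the roots of $\Pi$ are simple and $d_2\ne0$. So it is a zero of exactly one of the two factors, with the same multiplicity.

{\it Step 2. The singular points.}
A point $x\in M$ is singular if and only if it lies in the kernel of a quadratic form $\xi_1h_1+\xi_2h_2+\alpha f_1+2\beta f_2$ with $\xi\ne0$. Such a form is a sum of three binary forms in the pairs $(m_i,p_i)$.

For $\xi=(1,0)$ their determinants $\alpha^2-\beta^2-b_i^2$ are distinct. So $x$ is one of the twelve points above, and there are no other zero-rank points. For $\xi_2=1$ write the form as $z(z+\sigma)f_1-zh_1+h_2+\alpha f_1+2\beta f_2$. The determinants are
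\[
\Pi(z)+\alpha^2-\beta^2+\alpha(2z^2+2\sigma z+c_jc_k).
\]
If $x$ has rank one, two of them vanish, so $\alpha=0$ and $\beta^2=\Pi(z)$. If $\Pi(z)=0$, each binary form is a non-zero multiple of $m_i^2$ or of $p_i^2$, which forces $f_2(x)=0$. Hence $\Pi(z)\ne0$, and $S(z)=(S_1,S_2,S_3)$ vanishes at $x$ for a suitable choice of branches.

At a zero-rank point $P$ we have $g=(r_0r_iu)^2-(r_jr_kv)^2$ and $R_{\F(P)}=g^2$. Here $\deg g=2$, because $u^2\ne v^2$. So $S(z)$ vanishes at $P$ for each root $z$ of $g$ and suitable branches. Conversely, $S(z)=0$ implies $\D\varphi(z)=0$. Thus the singular set is the union of the sets $\Gamma_z=M\cap\{S(z)=0\}$, taken over all $z$ and all branches.

The space $\{S(z)=0\}$ is parametrized by $m_i=r_jr_ks_i$, $p_i=-r_0r_is_i$. On it
\[
f_1=\sum_i(2z^2+2\sigma z+c_jc_k)s_i^2,\qquad f_2=-w\sum_is_i^2 .
\]
The numbers $c_jc_k$ are distinct, so $\Gamma_z$ is non-empty. It is given by two equations in $\C^3$, so it has no isolated points. In particular, rank-one points are dense in the singular set.

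{\it Step 3. Proof of part (a).}
On $\Gamma_z$ the function $\varphi$ has a multiple zero at $z$. This determines $t=\F(\Gamma_z)$:
\[
t_1(z)=d_1(2z+\sigma)+2d_2w',\qquad t_2(z)=zt_1(z)-d_1z(z+\sigma)-2d_2w .
\]
So $\Delta$ is as stated. Differentiation gives $t_1'=\varphi''$ and $t_2'=zt_1'$. The slope of this curve therefore recovers the parameter $z$. The leading coefficient of $R_t$ is a non-zero constant, so its roots depend continuously on $t$. Hence the branches of $\Delta$ at $t$ correspond to the multiple roots $z$ of $R_t$, of which there are at most two. The branch of $z$ has slope $z$, and it is smooth exactly when the root is double. This proves (a).

{\it Step 4. Proof of parts (b) and (c).}
At $x\in\Gamma_z$ the linear part of $\sgrad\varphi(z)$ is $2\sum_i\D S_i\otimes\sgrad S_i$. Its non-zero eigenvalues are those of the matrix $(2\{S_i,S_j\})$. By Step~1 this matrix has the eigenvalues $0$ and $\pm4w\sqrt{-\varphi''/2}$, since $\varphi''=2\sum_i(S_i')^2$ at $x$.

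If $z$ is a root of multiplicity at least $3$, this operator is nilpotent. As $\varphi(z)=h_2-zh_1+\mathrm{const}$ on $M$, every point of $\Gamma_z$ is then degenerate. If $z$ is a double root, the rank-one points of $\Gamma_z$ are non-degenerate.

Suppose $\Delta$ has normal crossings at $t$. Then it has normal crossings at all nearby points, so all rank-one points over a neighborhood of $t$ are non-degenerate. By Step~2, condition~(a) of Theorem~\ref{T1} holds at every singular point over $t$. Condition~(b) holds by assumption, so all these points are non-degenerate. This proves (b).

For a zero-rank point $P$ we have $R_{\F(P)}=g^2$. If $g$ has a double root $z$, then $P\in\Gamma_z$ is degenerate. Otherwise $P$ is non-degenerate by (b), and its complex diagram consists of the two branches of $\Delta$ whose slopes are the roots of $g$. These branches are complex conjugate exactly when the roots are not real.~$\blacksquare$

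\begin{thebibliography}{BCRT}

\bibitem[BCRT]{BCRT} P.~Birtea, I.~Ca\c{s}u, T.~S.~Ratiu, M.~Turhan, \emph{Stability of equilibria for the $\mathfrak{so}(4)$ free rigid body}, J. Nonlinear Sci. 22 (2012), 187--212.

\bibitem[BF]{BF} A.~V.~Bolsinov, A.~T.~Fomenko, \emph{Integrable Hamiltonian systems: geometry, topology, classification}, Chapman \& Hall/CRC, 2004.

\bibitem[BI]{BI} A.~Bolsinov, A.~Izosimov, \emph{Singularities of bi-Hamiltonian systems}, Comm. Math. Phys. 331 (2014), 507--543.

\bibitem[BE]{BE} D.~A.~Buchsbaum, D.~Eisenbud, \emph{What makes a complex exact?}, J. Algebra 25 (1973), 259--268.

\bibitem[Eli]{Eli} L.~H.~Eliasson, \emph{Normal forms for Hamiltonian systems with Poisson commuting integrals --- elliptic case}, Comment. Math. Helv. 65 (1990), 4--35.

\bibitem[Eph]{Eph} R.~Ephraim, \emph{Isosingular loci and the Cartesian product structure of complex analytic singularities}, Trans. Amer. Math. Soc. 241 (1978), 357--371.

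\bibitem[Ito]{Ito} H.~Ito, \emph{Action-angle coordinates at singularities for analytic integrable systems}, Math. Z. 206 (1991), 363--407.

\bibitem[Iz1]{Iz1} A.~Izosimov, \emph{Singularities of integrable systems and nodal curves}, arXiv:1408.4844.

\bibitem[Iz2]{Iz2} A.~Izosimov, \emph{Singularities of integrable systems and algebraic curves}, arXiv:1509.08996.

\bibitem[KO]{KO} E.~A.~Kudryavtseva, A.~A.~Oshemkov, \emph{Structurally stable non-degenerate singularities of integrable systems}, arXiv:2112.00130.

\bibitem[Lip]{Lip} J.~Lipman, \emph{Free derivation modules on algebraic varieties}, Amer. J. Math. 87 (1965), 874--898.

\bibitem[Loo]{Loo} E.~J.~N.~Looijenga, \emph{Isolated singular points on complete intersections}, Cambridge University Press, 1984.

\bibitem[Man]{Man} S.~V.~Manakov, \emph{Note on the integration of Euler's equations of the dynamics of an $n$-dimensional rigid body}, Funct. Anal. Appl. 10 (1976), 328--329.

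\bibitem[Mat]{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Osh]{Osh} A.~A.~Oshemkov, \emph{Fomenko invariants for the main integrable cases of the rigid body motion equations}, Adv. Soviet Math. 6 (1991), 67--146.

\bibitem[SvS]{SvS} C.~Sevenheck, D.~van Straten, \emph{Rigid and complete intersection Lagrangian singularities}, arXiv:math/0311503.

\bibitem[Ton]{Ton} D.~Tonkonog, \emph{Singularities of integrable Hamiltonian systems: a criterion for non-degeneracy, with an application to the Manakov top}, arXiv:1009.0863.

\bibitem[Vey]{Vey} J.~Vey, \emph{Sur certains syst\`emes dynamiques s\'eparables}, Amer. J. Math. 100 (1978), 591--614.

\bibitem[Zung]{Zung} Nguyen Tien Zung, \emph{Symplectic topology of integrable Hamiltonian systems, I: Arnold--Liouville with singularities}, Compositio Math. 101 (1996), 179--215.

\end{thebibliography}

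\end{document}
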